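\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\renewcommand{\qedsymbol}{$\diamond$}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Continuity correction for barrier options\\ in It\^o semimartingale models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the continuity correction of Broadie, Glasserman and Kou for It\^o semimartingales with general adapted coefficients, under moment and regularity conditions. No Markov property is assumed, the volatility may be rough, and the jumps may have infinite variation. For every bounded pay-off and almost every barrier, monitoring with step $h$ is equivalent, up to $o(\sqrt h)$, to continuous monitoring of a barrier shifted by $0.5826\ldots\sqrt h$ times the spot volatility. For the Heston, Bates, rough Bergomi and rough Heston models, among others, this holds for every barrier. In general, exceptional barriers exist. The main step is an extension of the Asmussen-Glynn-Pitman theorem to It\^o semimartingales, at a prescribed level of the maximum.
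\end{abstract}

\noindent{\bf Key words.} Barrier option, Bessel process, continuity correction, It\^o semimartingale, rough volatility, stochastic volatility.

\noindent{\bf AMS subject classifications.} 60F05, 60G44, 91G20

\section{Introduction}

In the Black-Scholes model, a barrier option monitored with step $h$ has, up to $o(\sqrt h)$, the price of the continuous option whose logarithmic barrier is moved away from the spot by $\beta\sigma\sqrt h$, where $\beta=-\zeta(1/2)/\sqrt{2\pi}$. This is the continuity correction of Broadie, Glasserman and Kou (1997) \cite{BGK}; see also \cite{Kou,Siegmund}. Dia and Lamberton (2011) \cite{DL} showed that it is unchanged by the addition of a compound Poisson process. They started from the description of the Brownian discretization error given by Asmussen, Glynn and Pitman (1995) \cite{AGP}. In this paper we prove the correction when the drift, the volatility and the jump measure are general adapted processes.

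The known extensions depend on a Markovian structure. Gobet and Menozzi (2010) \cite{GM10} treat uniformly elliptic diffusions with smooth coefficients, through the regularity of the associated boundary value problem. They observe that the correction seems to work without the Markov property, and leave this as a question. For non-Markovian It\^o processes, their earlier paper \cite{GM07} bounds the uncorrected error by $O(\sqrt h)$. Howison and Steinberg \cite{HS} give formal expansions for local volatility and jump-diffusion models, and Lowther \cite{Lowther} discusses barrier adjustments for general processes. For L\'evy processes, the limit law of the discretization error is due to Ivanovs \cite{Iv}, and the asymptotic probability of a missed crossing to Bisewski and Ivanovs \cite{BI}. Th{\o}stesen \cite{Th} describes a one-dimensional diffusion near its maximum, but leaves open the limit law of the error, even on a randomly shifted grid. We know of no proof of the correction for the Heston model or for a rough volatility model.

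We obtain the limit law for It\^o semimartingales (Theorem~\ref{thm-limit}), which settles the question in \cite{Th}. We then prove the correction for all bounded pay-offs and almost all barriers (Theorem~\ref{thm-ae}). Together with an example of an exceptional barrier (Proposition~\ref{prop-ex}), this answers the question in \cite{GM10} for the discretely observed process. In the usual stochastic volatility models, rough or not, there is no exceptional barrier (Theorem~\ref{thm-sv}).

The difficulty is that a missed crossing has probability of order $\sqrt h$, and that the future of the model may depend arbitrarily on the few monitoring periods surrounding the maximum. We show that this dependence disappears at almost every level. A reverse martingale removes the dependence on the path just after the maximum, a forward martingale removes the dependence on the path just before it, and Lebesgue's differentiation theorem carries both statements over to the rare event. The $\sigma$-fields involved come from the theory of last-exit times \cite{Jeulin,Williams}. As in \cite{DL}, the proof has a convergence part and a domination part.

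The paper is arranged as follows. Section~\ref{sec-main} contains the results and Section~\ref{sec-prelim} some preliminary estimates. In Section~\ref{sec-level} we condition on the level of the maximum and prove the limit theorem. The domination estimates are in Section~\ref{sec-dom}, and the correction formulas follow in Section~\ref{sec-conv}. Section~\ref{sec-sv} deals with stochastic volatility models and Section~\ref{sec-ex} with the counterexample.

\section{Continuity correction formulas}\label{sec-main}

On a filtered probability space satisfying the usual conditions, the price of the underlying is $S_0e^{X_t}$, where
\[
X_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\qquad 0\le t\le T.
\]
Here $W$ is a Brownian motion, $b$ is progressively measurable, and $\sigma\ge0$ is adapted and c\`adl\`ag. The process $J$ is a purely discontinuous local martingale whose jump measure has compensator $F_t(dz)\,dt$. We use three assumptions.

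\begin{itemize}
\item[(A)] There are $\alpha\in(1,2)$ and a finite, adapted, nondecreasing, right-continuous process $\Lambda\ge1$ such that
\[
|b_t|+\sigma_t+\int(|z|^\alpha+z^2)F_t(dz)\le\Lambda_t .
\]
\item[(B)] The variable $\Lambda_T$ has moments of all orders. For some $H\in(0,1/2]$, we have $\E(\sigma_T-\sigma_t)^2\le C(T-t)^{2H}$ for $t\le T$, and one of the following conditions holds:
\begin{itemize}
\item[(B1)] $\sigma_t\ge1/\Lambda_t$;
\item[(B2)] $F_t(\R)\le\Lambda_t$, and $|\sigma_t-\sigma_s|\le\Lambda_t(t-s)^H$ whenever $X$ has no jump in $(s,t]$.
\end{itemize}
\item[(C)] We have $X=Z+c_0\int_0^\cdot\sigma\,dB$, where $c_0\in(0,1]$ and $B$ is a Brownian motion independent of a $\sigma$-field $\V$ for which $Z$, $\sigma$ and $\Lambda$ are measurable. Moreover, $A_t=c_0^2\int_0^t\sigma_s^2ds$ satisfies $\sup_{0<t\le T}\E(t/A_t)^p<\infty$ for all $p\ge 1$.
\end{itemize}
Condition (B1) allows jumps of infinite variation. Condition (B2) allows the volatility to vanish. Assumption (C) describes a stochastic volatility model with correlation $\pm(1-c_0^2)^{1/2}$.

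We set
\[
h=\frac Tn,\qquad r=\sqrt h,\qquad M=\sup_{0\le t\le T}X_t,\qquad M^n=\max_{0\le k\le n}X_{kh}.
\]
A time $t\in[0,T]$ is a \emph{maximizer} if $X_t=M$ or $X_{t-}=M$. It is \emph{active} if either $X_t=M$ and $\sigma_t>0$, or $X_{t-}=M$ and $\sigma_{t-}>0$. Let $\Omega_0$ be the event that there is a single maximizer $\theta$, that $0<\theta<T$, that $X$ and $\sigma$ are continuous at $\theta$, and that $\sigma_\theta>0$. We shall see that $\P(\Omega_0)=1$ under (B1). The \emph{volatility at the maximum} is
\[
\Sigma=\sigma_\theta\ \text{ on }\Omega_0,\qquad \Sigma=0\ \text{ elsewhere}.
\]
For an integrable random variable $\Psi$, we write
\[
D[\Psi](x)=\frac{d}{dx}\,\E[\Psi;M\le x].
\]
This derivative exists for almost every $x$.

Let $R_1,R_2$ be three-dimensional Bessel processes starting from $0$, and let $U_0$ be uniform on $[0,1]$. We take them independent of each other and of the model, and set
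\[
R=\min_{k\ge0}R_1(U_0+k)\wedge\min_{k\ge1}R_2(k-U_0).
\]
It is known from \cite{AGP} that $\E R=\beta=-\zeta(1/2)/\sqrt{2\pi}=0.5826\ldots$ Also $\E R^2<\infty$, since $R\le R_1(U_0)$.

\begin{thm}\label{thm-limit}
Assume {\rm(A)}.
\begin{enumerate}
\item The law of $M$ restricted to $\Omega_0$ is absolutely continuous. Let $\Phi$ be a bounded random variable which vanishes outside $\Omega_0$. For almost every $x$, we have, for all $v<v'$ and all bounded continuous $f$,
\begin{equation}\label{llt}
\lim_{n\to\infty}\frac1r\,\E\Big[\Phi f\Big(\frac{M-M^n}{r\Sigma}\Big);\ x+vr<M<x+v'r\Big]=(v'-v)\,\E f(R)\,D[\Phi](x).
\end{equation}
\item On $\Omega_0$, the sequence $(M-M^n)/\sqrt h$ converges stably in law to $\Sigma R$.
\item If {\rm(B)} also holds, this convergence takes place on the whole space, and the sequence is uniformly integrable.
\end{enumerate}
\end{thm}

The correction formulas are given by the next two theorems. The pay-off $\Phi$ in the first one may depend on the whole path and on the other factors of the model.

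\begin{thm}\label{thm-ae}
Assume {\rm(A)} and {\rm(B)}, and let $\Phi$ be a bounded random variable. For almost every $x>0$,
\begin{align}
\E[\Phi;M^n<x]&=\E[\Phi;M<x]+\beta\sqrt h\,D[\Phi\Sigma](x)+o(\sqrt h),\label{cor1}\\
\E[\Phi;M^n<x]&=\E\Big[\Phi;\ \sup_{t\le T}\big(X_t-\beta\sigma_t\sqrt h\big)<x\Big]+o(\sqrt h).\label{cor2}
\end{align}
Suppose in addition that
\begin{equation}\label{notie}
\text{almost surely, outside $\Omega_0$, no maximizer is active.}
\end{equation}
This is automatic under {\rm(B1)}. Then, for almost every $x>0$,
\begin{equation}\label{cor3}
\E[\Phi;M<x]=\E\Big[\Phi;\ \max_{k\le n}\big(X_{kh}+\beta\sigma_{kh}\sqrt h\big)<x\Big]+o(\sqrt h).
\end{equation}
\end{thm}

\begin{thm}\label{thm-sv}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}, and let $\Phi=g(X_T)$ with $g$ bounded and Borel. Then, for every $x>0$, the derivative $D[\Phi\Sigma](x)$ exists and \eqref{cor1}, \eqref{cor2} and \eqref{cor3} hold.
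\end{thm}

The exceptional set in Theorem~\ref{thm-ae} cannot be removed.

\begin{prop}\label{prop-ex}
For every $x>0$, there is a continuous martingale satisfying {\rm(A)} and {\rm(B)}, with volatility in $\{1,2\}$, for which \eqref{cor2} fails at $x$ with $\Phi=1$.
\end{prop}

\begin{rmq}[Option prices]
With $\Phi$ the discounted pay-off, $V(x)=\E[\Phi;M<x]$ and $V^n(x)=\E[\Phi;M^n<x]$ are the prices of the continuous and discrete up-and-out options with barrier $S_0e^x$. Knock-in options follow by parity, and down options by changing $X$ into $-X$. If \eqref{cor1} holds and $V'(x)$ exists and is not zero, then
\[
V^n(x)=V\big(x+\beta\sigma^*\sqrt h\big)+o(\sqrt h),\qquad \sigma^*=\frac{D[\Phi\Sigma](x)}{D[\Phi](x)}.
\]
So the classical formula remains valid with one particular volatility: the pay-off weighted mean of the volatility at the maximum, given that the maximum equals the barrier. For lookback options, part 3 of Theorem~\ref{thm-limit} gives
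\[
\E[\Phi(M-M^n)]=\beta\sqrt h\,\E[\Phi\Sigma]+o(\sqrt h).
\]
\end{rmq}

\begin{rmq}[Examples]
Suppose that $\sigma^2$ is continuous with $\sigma_0>0$ deterministic, and that one of its H\"older norms has moments of all orders. Suppose also that $|b|\le C(1+\sigma^2)$ and $F_t\le C(1+\sigma_t^2)\mu$, where $\mu$ is a finite measure with a second moment. Then (A) and (B2) hold, and so does the moment condition in (C), because $t/A_t\le C\Lambda_T^{1/H}$.

Hence Theorem~\ref{thm-sv} applies, for any correlation in $(-1,1)$, to the Heston and Bates models with no Feller condition. It also applies to the rough Heston model (see \cite{ALP} for the moment bounds) and to the rough Bergomi model \cite{BFG} with a positive H\"older forward variance curve. The last model satisfies (B1) as well. One may therefore add to it any independent square integrable L\'evy process with Blumenthal-Getoor index less than $2$.

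Theorem~\ref{thm-ae} further covers local, local-stochastic and path-dependent volatilities with state-dependent jumps, and smooth functions of several assets, whenever (A) and (B) hold. For these models we obtain almost every barrier only. We make no claim about the rate of the remainders.
\end{rmq}

\section{Estimates near a level}\label{sec-prelim}

We assume (A) from now on and set $\gamma=2-\alpha$. The letter $C$ denotes constants independent of $n$, which may change from line to line. The first lemma shows that the gambler's ruin formula holds with a small relative error, however close to the boundary the process starts.

\begin{lemme}\label{lem-strip}
Let $s\le1\le\ell$. Let $S$ be a finite stopping time after which {\rm(A)} holds with $\Lambda=\ell$, and $\sigma\ge s$. Let $y$ be $\F_S$-measurable, with $d=y-X_S>0$. Suppose that $d<\eps$ and $\eta:=16\ell\eps^\gamma/(\gamma s^2)\le1/2$, and let $S'$ be the first exit time of $X$ from $(y-\eps,y)$ after $S$. Then
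\[
(1-\eta)\frac d\eps\le\P(X_{S'}\le y-\eps\mid\F_S)\le(1+\eta)\frac d\eps,\qquad
\E[S'-S\mid\F_S]\le\frac{8\eps d}{\gamma s^2}.
\]
Moreover, for any $d>0$ and $0<u\le T$,
\begin{equation}\label{surv}
\P\big(X<y\text{ on }[S,S+u)\mid\F_S\big)\le C(\ell/s)^C\,d/\sqrt u .
\end{equation}
\end{lemme}

\begin{proof}
Put $Y=y-X$. For $z\in(0,\eps)$, put $\omega(z)=z^{\gamma-1}+(\eps-z)^{\gamma-1}$. Since $\eps\le1$, we have $\omega\ge\eps^{\gamma-1}\ge1$. For a Lipschitz function $\phi$ which is $C^2$ on $(0,\eps)$, let $L\phi$ denote the drift of $\phi(Y)$ before $S'$. By (A), both $\int(\pm u-z)^+F_t(du)$ are at most $\ell z^{\gamma-1}$. Therefore $\phi_0(z)=z^+\wedge\eps$ satisfies $|L\phi_0|\le2\ell\omega$.

Let $\phi_1$ be the continuous function which vanishes outside $(0,\eps)$ and solves $\phi_1''=-\omega$ inside. Then $\phi_1\ge0$ and $|\phi_1'|\le2\eps^\gamma/\gamma$. It is the sum of a concave $C^1$ function, whose jump term is nonpositive, and of $\phi_1'(0+)z^-+|\phi_1'(\eps-)|(z-\eps)^+$. Hence
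\[
L\phi_1\le\frac{2\eps^\gamma}\gamma(\ell+\ell\omega)-\frac{s^2}2\omega\le-\frac{s^2}4\omega .
\]
Apply It\^o's formula up to the exit from compact subintervals of $(0,\eps)$. These exit times increase to $S'$ by quasi-left-continuity, and we get
\[
\E\Big[\int_S^{S'}\omega(Y_t)\,dt\ \Big|\ \F_S\Big]\le\frac{4\phi_1(d)}{s^2}\le\frac{8\eps^\gamma d}{\gamma s^2}.
\]
The bound on $S'-S$ follows from $\omega\ge\eps^{\gamma-1}$. The bounds on the exit probability follow from It\^o's formula for $\phi_0$.

The probability in \eqref{surv} is at most $2d/\eps+8\eps d/(\gamma s^2u)$. Take for $\eps$ the minimum of $\sqrt u$ and of the value for which $\eta=1/2$.
\end{proof}

\begin{lemme}\label{lem-scale}
Let $S_n$ be stopping times and $\Gamma_n\in\F_{S_n}$. Assume that, for each $N$, the variables $\Lambda_{S_n+Nh}$ are bounded in probability and $\one_{\Gamma_n}\sup_{t\le Nh}|\sigma_{S_n+t}-\sigma_{S_n}|\to0$ in probability. Then, in probability,
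\[
\one_{\Gamma_n}\,r^{-1}\sup_{t\le Nh}\big|X_{S_n+t}-X_{S_n}-\sigma_{S_n}(W_{S_n+t}-W_{S_n})\big|\to0 .
\]
\end{lemme}

\begin{proof}
By stopping, we may assume that $\Lambda$ is bounded. The drift contributes $O(h)$. Lenglart's inequality takes care of the Brownian part. Since $\alpha\le2$, the Burkholder-Davis-Gundy inequality gives, for any stopping time $S$,
\begin{equation}\label{bdg}
\E\sup_{t\le u}|J_{S+t}-J_S|^\alpha\le C\,\E\sum_{S<t\le S+u}|\Delta J_t|^\alpha\le Cu\,\E\Lambda_{S+u}.
\end{equation}
So the jumps contribute $O(h^{1/\alpha})=o(r)$.
\end{proof}

We shall apply this lemma to bounded functionals built from exit times and from values at grid times. Such functionals are jointly continuous in the path and in the position of the grid, at almost every Brownian path. Their conditional expectations given $\F_{S_n}$ can thus be computed, up to $o(1)$ in $L^1$, as if $X$ were a Brownian motion with volatility $\sigma_{S_n}$. In particular:
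\begin{equation}\label{exceed}
\text{after a stopping time $S$ with $\sigma_S>0$, the process $X$ exceeds $X_S$ immediately.}
\end{equation}

\begin{lemme}\label{lem-max}
Assume {\rm(B)}. Almost surely, an active maximizer lies in $(0,T)$, is a continuity point of $X$ and $\sigma$, and is the first maximizer. Consequently, $\Omega_0$ is almost surely the event that the last maximizer is active, and $\P(\Omega_0)=1$ under {\rm(B1)}.
\end{lemme}

\begin{proof}
Let $Y_t=\sup_{s\le t}X_s-X_t$. The occupation time formula gives $\int\one_{\{Y_t=0\}}\sigma_t^2dt=0$. The compensator of the jumps is absolutely continuous in time, so $X$ never jumps at a time where $Y_{t-}=0$ and $\sigma_{t-}>0$. Under either (B1) or (B2), it follows that an active maximizer $t$ satisfies $X_t=M$ and $\sigma_t>0$.

By (B), $\sigma_{T-}=\sigma_T$ almost surely. Lemma~\ref{lem-scale} on $[T-h,T]$ then gives $\P(X_T=M,\ \sigma_T>0)=0$, so $t<T$. By \eqref{exceed}, $t$ is neither $0$ nor a jump time of $X$ or $\sigma$.

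Suppose that there is an earlier maximizer. Choose a rational $q$ between the two, such that $\sigma$ is bounded away from $0$ on a neighborhood of $[q,t]$. The first time after $q$ at which $X$ or $X_-$ reaches $\sup_{[0,q]}X$ is a stopping time and an active maximizer. This contradicts \eqref{exceed}.
\end{proof}

The last lemma is valid with any real random variable in place of $M$.

\begin{lemme}\label{lem-diff}
\begin{enumerate}
\item If $\Psi$ is integrable, then, for almost every $x$ and all $v<v'$,
\[
r^{-1}\E[\Psi;\,x+vr<M<x+v'r]\to(v'-v)D[\Psi](x).
\]
\item Let $(\Psi_n)$ be uniformly bounded and tend to $0$ almost surely. For almost every $x$, we have $D[|\Psi_n|](x)\to0$ and $r^{-1}\E[|\Psi_n|;\,|M-x|\le Kr]\to0$ for all $K$.
\end{enumerate}
\end{lemme}

\begin{proof}
The first part is Lebesgue's differentiation theorem. For the second, let $\bar\Psi_N=\sup_{n\ge N}|\Psi_n|$. The functions $D[\bar\Psi_N]$ decrease, and their integrals are at most $\E\bar\Psi_N\to0$. So they tend to $0$ almost everywhere, and we apply the first part to each $\bar\Psi_N$.
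\end{proof}

\section{Conditioning with respect to the level of the maximum}\label{sec-level}

We first consider a process $X$ on a half-line $[q,\infty)$, which satisfies (A) with $\Lambda=\ell$ and $\sigma\ge1/\ell$. Grid times are the multiples of $h$. Fix $\eps>0$ such that $\eta:=16\ell^3(2\eps)^\gamma/\gamma\le1/2$, and let $\lambda=(1+\eta)/(1-\eta)$. We define
\[
\bar X_t=\sup_{q\le s\le t}X_s,\qquad Y=\bar X-X,\qquad \tau_y=\inf\{t\ge q:X_t>y\},\qquad \rho=\inf\{t\ge q:Y_t\ge\eps\}.
\]
Repeated use of Lemma~\ref{lem-strip} shows that $\rho<\infty$. Let $m=\bar X_\rho$, and let $m^n$ be the largest value of $X$ at the grid times in $[q,\rho]$. Put
\[
\Sigma'=\lim_{y\uparrow m}\sigma_{\tau_y},\qquad e_n=\frac{m-m^n}{r\Sigma'}.
\]
In the following proposition and its proof, $D$ refers to $m$ instead of $M$.

\begin{prop}\label{prop-core}
The variable $m$ has a density bounded by $2/\eps$. Let $\Psi$ be a random variable with values in $[0,1]$. Let $f:[0,\infty]\to[0,1]$ be Lipschitz and constant on some interval $[K,\infty]$. For almost every $x$ and all $v<v'$,
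\[
\limsup_{n\to\infty}\frac1r\,\E\big[\Psi f(e_n);\ x+vr<m<x+v'r\big]\le\lambda^2(v'-v)\,\E f(R)\,D[\Psi](x).
\]
\end{prop}

\begin{proof}
Let $S$ be a stopping time and let $z$ be $\F_S$-measurable. By Lemma~\ref{lem-strip} and \eqref{exceed}, on $\{S\le\rho\}$,
\begin{equation}\label{up}
\P(m\le z\mid\F_S)\le(1+\eta)\frac{(z-X_S)^+}\eps,\qquad
\P(m=\bar X_S\mid\F_S)\ge(1-\eta)\frac{Y_S\wedge\eps}\eps .
\end{equation}
The first inequality, with $S=\tau_y$, gives $\P(y<m\le y+d)\le2d/\eps$. This proves the bound on the density.

Fix rational numbers $0<\delta<\delta'<1<L$ and $0<\kappa<1$, and a real number $v$. Put $y=x+vr$, $\tau=\tau_y$ and
\[
\cC=\{y<m<y+\delta r\},\qquad Q=\{\tau<\rho,\ X_\tau<y+\delta r\},\qquad \E_n[\,\cdot\,]=\frac{\E[\,\cdot\,;\cC]}{\delta r}.
\]
We denote the corresponding measure by $\P_n$. Its mass is at most $2/\eps$. We have $\cC\subset Q$. On $Q$, the event $\cC$ occurs if $X$ leaves $(y-\eps,y+\delta r)$ downwards. So, on $Q$,
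\begin{equation}\label{cell}
(1-\eta)\frac{y+\delta r-X_\tau}{\eps+\delta r}\le\P(\cC\mid\F_\tau)\le(1+\eta)\frac{\delta r}\eps .
\end{equation}

We call a quantity \emph{negligible} if the upper limit in $n$ of its absolute value has a bound, independent of $v$, which vanishes when $\delta\to0$, $\delta'\to0$, $\kappa\to0$ and $L\to\infty$, in this order. Constants may depend on $\ell$, $\eps$ and $f$. Since $(v,v')$ can be covered by intervals of length $\delta$, it is enough to prove
\begin{equation}\label{goal}
\E_n[\Psi f(e_n)]\le\lambda^2\,\E f(R)\,D[\Psi](x)+\text{negligible}.
\end{equation}

\emph{Step 1: the path before $\tau$.}
Let $\mathcal R$ be the closure of $\{\bar X_t:q\le t\le\rho\}$, and let $\Gamma$ be the event that $x$ is a Lebesgue density point of $\mathcal R$. The map $z\mapsto\tau_z$ has countably many discontinuities, and it sends only countably many points of $\mathcal R$ to jump times of $\sigma$. By the density theorem and Fubini's theorem, the following holds almost surely, for almost every $x$. Either $x\notin\mathcal R$, or $\Gamma$ occurs, $z\mapsto\tau_z$ is continuous at $x$, and $\sigma$ is continuous at $\tau_x$. The interval $(y,X_\tau)$ does not meet $\mathcal R$. Hence, for every $v$, almost surely,
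\begin{equation}\label{creep}
\one_Q\to\one_\Gamma,\qquad\text{and, on }\Gamma,\quad X_\tau=y+o(r),\quad\tau\to\tau_x .
\end{equation}

Let $\tau+Uh$ be the first grid time not before $\tau$. Let $R^-$ be the minimum of $(y-X_t)/(r\sigma_\tau)$ over the grid times $t\in[q,\tau)$. We claim that
\begin{equation}\label{pre}
\E[\xi\,\phi(R^-,U);Q]\to\E[\xi;\Gamma]\ \E\phi\Big(\min_{k\ge1}R_2(k-U_0),U_0\Big).
\end{equation}
Here $\xi$ is bounded and $\F_{\tau_{y'}}$-measurable for some $y'<x$. The function $\phi$ is continuous on $[0,\infty]\times[0,1]$, and is constant in its first argument on $[K,\infty]$.

To see this, take $N>K\ell$ and restart the process at $\tau_{y-Nr}$. The earlier grid times do not affect $R^-\wedge K$. By \eqref{creep}, applied with $v$ and with $v-N$, we may replace $Q$ by the analogous event for the level $y-Nr$. Lemma~\ref{lem-scale} then reduces the problem to a standard Brownian motion, observed on an arbitrary translate of the integer grid until it hits a level $N'\ge N/\ell$.

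Split this Brownian path at the hitting time of $N'-K$. That time is distributed as $(N'-K)^2$ times a variable with a density, so its fractional part becomes uniform in total variation as $N\to\infty$. The remaining piece is independent of it. Seen backwards from the level $N'$, this piece is a three-dimensional Bessel process run until its last passage at $K$ (Williams' theorem; see \cite{Williams} or \cite[Chapter VII]{RY}). Letting $N\to\infty$, we obtain \eqref{pre}.

\emph{Step 2: localization of the error.}
Let $T_1$ and $T_2$ be the first times after $\tau$ at which $Y\ge\delta'r$ and $Y\ge Lr$, respectively. For large $n$, they do not exceed $\rho$ on $Q$. Put
\[
Q'=Q\cap\{\bar X_{T_1}<y+\delta r\},\qquad\cC'=Q'\cap\{m=\bar X_{T_1}\}.
\]
Lemma~\ref{lem-strip} gives, on $Q$,
\begin{equation}\label{two}
\P(\bar X_{T_1}<y+\delta r\mid\F_\tau)\le2\delta/\delta',\qquad\P(\bar X_{T_2}<y+\delta r\mid\F_\tau)\le2\delta/L .
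\end{equation}
The following four events have negligible $\P_n$-measure.
\begin{enumerate}
\item The event $\cC\setminus\cC'$. On it, $Q'$ occurs and $X$ exceeds $\bar X_{T_1}$ before $\rho$. Apply \eqref{up} when this happens, and then \eqref{two}. The measure is at most $C\delta/\delta'$.
\item The event $\{T_1>\tau+\kappa h\}$. On its intersection with $\cC$, the process stays in $(y-\delta'r,y+\delta r)$ during $[\tau,\tau+\kappa h]$. By Lemma~\ref{lem-strip}, this has probability at most $C\delta\delta'/\kappa$. Applying \eqref{up} at $\tau+\kappa h$, we bound the measure by $C\delta'^2/\kappa$.
\item The event $\{U\le\kappa\}$. By \eqref{cell} and \eqref{pre}, its measure is at most $C\kappa+o(1)$.
\item The event that $\cC'$ occurs and $X$ comes back above $m-K\ell r$ during $[T_2,\rho]$. Apply \eqref{up} at the first time after $T_2$ at which $X\ge\bar X_{T_2}-K\ell r$, and then \eqref{two}. The measure is at most $C/L$.
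\end{enumerate}

Let $e_n'$ be the minimum of $R^-$ and of the numbers $(\bar X_{T_1}-X_t)/(r\sigma_\tau)$, for grid times $t\in[T_1,T_2]$. On $\cC$, the difference $|\sigma_\tau-\Sigma'|$ is at most $\sup_{m-\delta r<z<m}|\sigma_{\tau_z}-\Sigma'|$. This tends to $0$ almost surely, so Lemma~\ref{lem-diff} allows us to replace $\Sigma'$ by $\sigma_\tau$ in $e_n$. Outside the four events, there is no grid time in $[\tau,T_1]$, and the grid times after $T_2$ do not affect the value of $f$. Since $0<m-y<\delta r$ on $\cC$,
\begin{equation}\label{step2}
\E_n[\Psi f(e_n)]=\E_n[\Psi f(e_n')\one_{\cC'}]+\text{negligible}.
\end{equation}

\emph{Step 3: the weight does not depend on the path just after the maximum.}
For $0<d\le\eps$, let $\rho_d$ be the first time $t$ at which $\bar X_t=m$ and $Y_t\ge d$. It is not a stopping time. Let $\G_d$ be generated by the events $A\cap\{\rho_d=S\}$, where $S$ is a stopping time and $A\in\F_S$. Then $\G_d$ and $\F_S$ have the same trace on $\{\rho_d=S\}$.

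The time $\rho_d$ always coincides with one of the stopping times $\inf\{t\ge\tau_z:Y_t\ge d\}$, with $z$ rational. If $d'<d$, then, on $\{\rho_d=S\}$, we have $\rho_{d'}\le S$ and $\rho_{d'}$ coincides with an $\F_S$-measurable variable. These two facts show that $\G_{d'}\subset\G_d$.

Put $\Psi_d=\E[\Psi\mid\G_d]$. By the reverse martingale theorem, $\Psi_{Lr}-\Psi_{\delta'r}\to0$ almost surely. So Lemma~\ref{lem-diff} gives $\E_n|\Psi_{Lr}-\Psi_{\delta'r}|\to0$ for almost every $x$. Observe that
\[
\cC'=Q'\cap\{\rho_{\delta'r}=T_1\}=Q'\cap\{\bar X_{T_2}=\bar X_{T_1}\}\cap\{\rho_{Lr}=T_2\}.
\]
Thus $f(e_n')\one_{\cC'}$ is $\G_{Lr}$-measurable. Moreover, $\Psi_{\delta'r}$ coincides on $\cC'$ with an $\F_{T_1}$-measurable variable $\psi\in[0,1]$. Therefore
\begin{equation}\label{rev}
\E_n[\Psi f(e_n')\one_{\cC'}]=\E_n[\Psi_{Lr}f(e_n')\one_{\cC'}]=\E_n[\psi f(e_n')\one_{\cC'}]+o(1).
\end{equation}

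We now condition on $\F_{T_1}$. Let $\Delta$ be the largest absolute jump of $X$ after $\tau$, up to and including its exit from $(y-Lr,y+\delta r)$. The mean duration of this period is $O(r^2)$. By (A), $\E[\Delta^\alpha;Q]=O(r^2)$, and so $\E[\Delta;Q]=o(r)$. On $Q'$, we have $\delta'r\le Y_{T_1}\le\delta'r+\Delta$. By \eqref{up} at $T_2$, on $Q'$,
\[
\E[f(e_n')\one_{\cC'}\mid\F_{T_1}]\le\frac{1+\eta}\eps\,\E\big[(Lr+\Delta)f(e_n');\ \bar X_{T_2}=\bar X_{T_1}\bigm|\F_{T_1}\big].
\]
Lemma~\ref{lem-scale} applies at $T_1$ on $Q'$, by Step 1 and because $T_1-\tau=O(h)$ in probability there. A Brownian motion started from $a>0$ and conditioned to hit $a'>a$ before $0$ is a three-dimensional Bessel process, and the conditioning event has probability $a/a'$. So the right-hand side equals
\[
(1+\eta)\,\frac{\delta'r}\eps\,\tilde f+o(r)\qquad\text{in }L^1(Q').
\]
Here $\tilde f$ is the mean of $f(R^-\wedge\min_k\tilde R(U'+k))$ with respect to $\tilde R$ only. The process $\tilde R$ is a Bessel process started from $\delta'/\sigma_\tau$ and killed at $L/\sigma_\tau$, and $T_1+U'h$ is the first grid time not before $T_1$.

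On the other hand, $\P(\cC'\mid\F_{T_1})\ge(1-\eta)\delta'r/\eps$ on $Q'$, by \eqref{up}. Since $\tilde f\one_{\cC'}$ is $\G_{\delta'r}$-measurable, we conclude that
\begin{equation}\label{back}
\E_n[\psi f(e_n')\one_{\cC'}]\le\lambda\,\E_n[\psi\tilde f\one_{\cC'}]+o(1)=\lambda\,\E_n[\Psi\tilde f\one_{\cC'}]+o(1).
\end{equation}

Define the continuous function $\bar f(a,u)=\E f(a\wedge\min_{k\ge0}R_1(u+k))$. The process $\tilde R$ can be coupled within distance $\ell\delta'$ of $R_1$. If it is not killed, it returns below $K$ after hitting $L/\sigma_\tau$ with probability at most $K\ell/L$. Outside the events 2 and 3 of Step 2, we have $|U'-U|\le\kappa$. So $\E_n[|\tilde f-\bar f(R^-,U)|\one_{\cC'}]$ is negligible. With \eqref{step2}, \eqref{rev} and \eqref{back}, this gives
\begin{equation}\label{step3}
\E_n[\Psi f(e_n)]\le\lambda\,\E_n[\Psi\bar f(R^-,U)]+\text{negligible}.
\end{equation}

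\emph{Step 4: the weight does not depend on the path just before the maximum.}
Let $\cH_j$ be generated by the events $A\cap\{m>z\}$, where $z\in2^{-j}\mathbb Z$ and $A\in\F_{\tau_z}$. These $\sigma$-fields increase to a $\sigma$-field $\cH_\infty$. It contains $A\cap\{m>z\}$ for every real $z$ and every $A\in\F_{\tau_z}$. Hence $m$ and $\bar f(R^-,U)\one_\cC$ are $\cH_\infty$-measurable.

Put $\Psi^j=\E[\Psi\mid\cH_j]$ for $j\le\infty$. Then $\Psi^j\to\Psi^\infty$ almost surely, and $D[\Psi^\infty]=D[\Psi]$. By Lemma~\ref{lem-diff}, $\epsilon_j:=D[|\Psi^j-\Psi^\infty|](x)$ tends to $0$ for almost every $x$.

We may assume that $x$ is not dyadic. Let $y'\in2^{-j}\mathbb Z$ satisfy $y'<x<y'+2^{-j}$. On $\{y'<m\le y'+2^{-j}\}$, which contains $\cC$ for large $n$, the variable $\Psi^j$ coincides with an $\F_{\tau_{y'}}$-measurable variable $\xi\in[0,1]$. By \eqref{cell}, \eqref{creep} and \eqref{pre},
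\[
\limsup_n\E_n[\xi\bar f(R^-,U)]\le\frac{1+\eta}\eps\,\E[\xi;\Gamma]\,\E f(R),\qquad
\liminf_n\E_n[\xi]\ge\frac{1-\eta}\eps\,\E[\xi;\Gamma].
\]
Since $\lim_n\E_n[\xi]\le D[\Psi](x)+\epsilon_j$, we get
\[
\limsup_n\E_n[\Psi\bar f(R^-,U)]=\limsup_n\E_n[\Psi^\infty\bar f(R^-,U)]\le\lambda\,\E f(R)\big(D[\Psi](x)+\epsilon_j\big)+\epsilon_j .
\]
Letting $j\to\infty$ and using \eqref{step3}, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{thm-limit}]
We return to the original process. For a rational $q\in(0,T)$ and an integer $\ell\ge1$, let
\[
S=T\wedge\inf\{t\ge q:\ \Lambda_t>\ell\text{ or }\sigma_t<1/\ell\}.
\]
Follow $X$ on $[q,S]$, and continue after $S$ with the increments of an independent standard Brownian motion. Proposition~\ref{prop-core} applies to this process. Fix $\lambda_0>1$, and consider all rational $\eps$ for which $\eta\le1/2$ and $\lambda\le\lambda_0$. On the event
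\[
E(q,\ell,\eps)=\Omega_0\cap\{q<\theta<\rho<S\},
\]
we have $m=M$ and $\Sigma'=\Sigma$, and $m^n=M^n$ for all large $n$.

These countably many events cover $\Omega_0$. Indeed, choose $\ell\ge\Lambda_T$ such that $\sigma>1/\ell$ on some interval $(\theta-a,\theta+a)\subset(0,T)$. Then choose an admissible $\eps<M-X_{\theta+a/2}$. Finally, choose $q\in(\theta-a,\theta)$ such that $X$ oscillates by less than $\eps$ on $[q,\theta]$. In particular, the law of $M$ on $\Omega_0$ is absolutely continuous.

We may assume $0\le\Phi\le1$. Replace the covering by a partition $(E_i)$ subordinate to it, and apply Proposition~\ref{prop-core} to each $\Phi\one_{E_i}$. Part 2 of Lemma~\ref{lem-diff} disposes of the events $E_i\cap\{m^n\ne M^n\}$, and of the remainder $\bigcup_{i>N}E_i$ as $N\to\infty$. So, for $f$ as in the proposition, the upper limit in \eqref{llt} is at most $\lambda_0^2$ times the right-hand side.

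Let $\lambda_0\downarrow1$ along a sequence, and apply the same bound to $1-f$. By part 1 of Lemma~\ref{lem-diff}, we obtain \eqref{llt} for this $f$. A countable family of such functions determines weak convergence, which proves part 1.

For part 2, take $v=0$ and $v'=1$, and integrate \eqref{llt} in $x$. The integrands are dominated by a multiple of $r^{-1}\P(\Omega_0,\ x<M<x+r)$, which converges in $L^1(dx)$. Hence $\E[\Phi f((M-M^n)/(r\Sigma))]\to\E\Phi\,\E f(R)$, and the stable convergence follows.
\end{proof}

\section{Domination of the probability of a missed crossing}\label{sec-dom}

In this section we assume (A) and (B), and we take $r\le1$. For $y>0$, let $\tau_y=\inf\{t:X_t>y\}$ and
\[
G(y)=\E\big[(T-\tau_y)^{-1/2};\ \tau_y<T\big].
\]
The first lemma controls the crossings that occur close to maturity.

\begin{lemme}\label{lem-end}
For small $\delta>0$, let
\[
\Theta_\delta=\Big(\sup_{[T-\delta,T]}X-\sup_{[T-\sqrt\delta,\,T-\delta]}X\Big)^+.
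\]
There is $c>0$ such that $\|\Theta_\delta\|_{4/3}\le C\delta^{1/2+c}$. Moreover, $G$ is integrable on $(0,\infty)$.
\end{lemme}

\begin{proof}
Put $u=\sqrt\delta$, $t_0=T-u$, $t_1=T-\delta$ and $H'=H\wedge(1/\alpha-1/2)$. On $[t_0,T]$, write $X_t-X_{t_0}=\sigma_{t_0}(W_t-W_{t_0})+N_t$. By (B) and \eqref{bdg},
\[
\E\sup_{[t_0,T]}|N|\le Cu^{1/2+H'},\qquad\E\sup_{[t_1,T]}|N-N_{t_1}|\le C\sqrt\delta\,u^{H'} .
\]
We have $\Theta_\delta\le\sup_{[t_1,T]}(X-X_{t_1})$, so $\|\Theta_\delta\|_2\le C\sqrt\delta$. If $E=\{\sigma_{t_0}\ge u^{H'/2}\}$, the same inequality gives $\E[\Theta_\delta;E^c]\le C\sqrt\delta\,u^{H'/2}$.

On $E\cap\{\Theta_\delta>0\}$, we have
\[
\sup_{[t_0,t_1]}W-W_{t_1}\le\sup_{[t_1,T]}W-W_{t_1}+2u^{-H'/2}\sup_{[t_0,T]}|N| .
\]
The left-hand side is the modulus of a centered normal variable with variance $u-\delta\ge u/2$. The right-hand side has mean at most $Cu^{1/2+H'/2}$. Comparing both sides with $u^{1/2+H'/4}$, we get $\P(E,\ \Theta_\delta>0)\le Cu^{H'/4}$. By the Cauchy-Schwarz inequality, $\E\Theta_\delta\le C\delta^{1/2+H'/16}$. Interpolation with the $L^2$ bound proves the first claim.

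Finally, $\int_0^\infty\P(T-\delta<\tau_y\le T)\,dy\le\E\Theta_\delta$ and $\int_0^\infty\P(\tau_y\le T)\,dy=\E M<\infty$. A sum over dyadic values of $\delta$ shows that $G$ is integrable.
\end{proof}

\begin{prop}\label{prop-dom}
There is a constant $C$ such that, for $\ell\ge1$, $y>0$ and $1\le k\le r^{-7/8}$,
\begin{equation}\label{dom1}
\P(y<M<y+r,\ M^n<y-kr,\ \Lambda_T\le\ell)\le C\ell^C\,r\,k^{-1-\gamma/7}\,G(y).
\end{equation}
For $k\ge r^{-7/8}$,
\begin{equation}\label{dom2}
\P(M-M^n>kr)\le Ck^{-3/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=\tau_y$, let $\tau^+$ be the first grid time not before $\tau$, and put $\Delta=X_\tau-X_{\tau^+}$. On the event in \eqref{dom1}, we have $\tau<T$ and $\Delta>kr$. Moreover, $X$ stays below $y+r$ on $[\tau^+,T]$, starting at a distance at most $2\Delta$ from that level. We shall bound the conditional probability given $\F_\tau$ by $C\ell^Crk^{-1-\gamma/7}(T-\tau)^{-1/2}$.

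\emph{Case {\rm(B1)}.} Once $\Lambda$ exceeds $\ell$, we continue $X$ as a standard Brownian motion. So we may assume $\Lambda\le\ell$ and $\sigma\ge1/\ell$. If $T-\tau\ge2h$, we apply \eqref{surv} at $\tau^+$. If $T-\tau<2h$, we use $1\le\sqrt2\,\Delta/\sqrt{T-\tau}$. In both cases the conditional probability is at most
\begin{equation}\label{drop}
C\ell^C(T-\tau)^{-1/2}\,\E[\Delta;\ \Delta>kr\mid\F_\tau].
\end{equation}
Split $\Delta$ into the increment of $J$ and the rest. Use \eqref{bdg} for the former and the fourth moment for the latter. The expectation in \eqref{drop} is then at most
\[
C\ell h(kr)^{1-\alpha}+C\ell^4rk^{-3}=C\ell r\,r^\gamma k^{\gamma-1}+C\ell^4rk^{-3}.
\]
Since $r\le k^{-8/7}$, this is at most $C\ell^4rk^{-1-\gamma/7}$.

\emph{Case {\rm(B2)}.} Let $s=\sigma_\tau$, and let $S$ be the first time after $\tau$ at which $X$ jumps or $\Lambda$ exceeds $\ell$. The conditional probability that $S$ is a jump time in $(\tau,\tau^+]$ is at most $\ell h\le\ell rk^{-8/7}$. So we may discard this event. On $[\tau,S)$, the process $X$ is continuous, its drift is bounded by $2\ell$, and $|\sigma_t-s|\le\ell(t-\tau)^H$. Put $u=(s/2\ell)^{1/H}$.

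If $u<2h$, then $\sigma\le5\ell h^H$ before $\tau^+\wedge S$. The probability that $\Delta>kr$ is then at most $C_p(\ell h^H/k)^p$ for every $p$. For large $p$, this is at most $C\ell^prk^{-2}$.

If $u\ge2h$, then $\ell r\le s/2$, and $s/2\le\sigma\le3s/2$ before $S\wedge(\tau+u)$. From that time on, continue the process as a Brownian motion with volatility $s$, omitting the jump. Call the result $\tilde X$, and its decrease over $[\tau,\tau^+]$ $\tilde\Delta$. For all $p\geq 2$,
\[
\E[\tilde\Delta;\ \tilde\Delta>kr\mid\F_\tau]\le C_p\,r\,s^pk^{1-p}.
\]
Suppose that $T-\tau\ge2h$, and let $u'=(u\wedge(T-\tau))/2$. After $\tau^+$, the process $\tilde X$ must stay below $y+r$ either for a time $u'$, or until an earlier jump of $X$. Let $\pi(t)$ be the probability, given $\F_{\tau^+}$, that it stays below $y+r$ for a time $t$. The jump intensity is at most $\ell$. So the two possibilities have total probability at most $\pi(u')+\ell\int_0^{u'}\pi(t)\,dt$.

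By \eqref{surv}, we obtain \eqref{drop} for $\tilde\Delta$, with $\ell^C$ replaced by $(\ell/(s\wedge1))^C$. The case $T-\tau<2h$ is treated as before. For large $p$, the factor $s^p$ absorbs the negative power of $s$. This completes the proof of \eqref{dom1}.

If $M-M^n>kr$, then, in some grid interval, $X$ rises by more than $kr$, and afterwards oscillates by more than $kr$. Applying Chebyshev's inequality twice, we get
\[
\P(M-M^n>kr,\ \Lambda_T\le\ell)\le n\,(C\ell^2/k^2)^2\le C\ell^4k^{16/7-4}\qquad\text{for }k\ge r^{-7/8}.
\]
Take $\ell=k^{1/20}$ and use the moments of $\Lambda_T$ to obtain \eqref{dom2}.
\end{proof}

\begin{prop}\label{prop-tail}
The sequence $(M-M^n)/r$ is uniformly integrable. Almost every $x>0$ satisfies
\begin{gather}
\sup_{a>0}\frac1a\int_x^{x+a}G(y)\,dy<\infty,\label{g1}\\
\lim_{K\to\infty}\limsup_{n\to\infty}r^{-1}\P\big(Kr<|M-x|\le r\Lambda_T^p\big)=0\quad\text{for all integers }p\ge1.\label{g2}
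\end{gather}
Every $x>0$ with these two properties satisfies
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}r^{-1}\P(M^n<x,\ M>x+Kr)=0 .
\end{equation}
\end{prop}

\begin{proof}
Put $c=\gamma/14$. Choose $\nu>0$ so small that, for $\ell=k^\nu$, the right-hand side of \eqref{dom1} is at most $Crk^{-1-c}G(y)$. Integrating in $y$ and using Lemma~\ref{lem-end}, we get
\[
\P(M-M^n>(k+1)r)\le Ck^{-1-c}+\P(\Lambda_T>k^\nu)\qquad\text{for }1\le k\le r^{-7/8}.
\]
Together with \eqref{dom2}, this gives uniform integrability.

Property \eqref{g1} holds almost everywhere by the Hardy-Littlewood maximal inequality. Let $\mu_j^*$ be the maximal function of the measure $\P(\Lambda_T^p>2^j,\ M\in\cdot\,)$. Then
\begin{equation}\label{dy}
r^{-1}\P\big(Kr<|M-x|\le r\Lambda_T^p\big)\le\sum_{j:\,2^{j+1}>K}2^{j+2}\mu_j^*(x).
\end{equation}
The set $\{\mu_j^*>4^{-j}\}$ has Lebesgue measure at most $C4^j\P(\Lambda_T^p>2^j)$, which is summable in $j$. By the Borel-Cantelli lemma, the series in \eqref{dy} converges almost everywhere. This proves \eqref{g2}.

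Now suppose that $M^n<x$ and that $k=(M-x)/r$ exceeds $K$. The case $k>r^{-7/8}$ has probability $O(r^{21/16})$, by \eqref{dom2}. For large $K$, the case $\Lambda_T>(k/2)^\nu$ is controlled by \eqref{g2}. In the remaining case, for every $u\in(k-1,k)$, the event in \eqref{dom1} occurs with $(y,k,\ell)$ replaced by $(x+ur,u,u^\nu)$. So this case has probability at most
\[
Cr\int_{K-1}^\infty u^{-1-c}G(x+ur)\,du .
\]
By \eqref{g1} and a dyadic decomposition, this is at most $C_xrK^{-c}$.
\end{proof}

\section{Convergence of the corrected prices}\label{sec-conv}

We keep assumptions (A) and (B). The three formulas involve the maxima
\[
M^{(1)}=M^n,\qquad M^{(2)}=\sup_{t\le T}(X_t-\beta\sigma_tr),\qquad M^{(3)}=\max_{k\le n}(X_{kh}+\beta\sigma_{kh}r).
\]
Whenever $i=3$, we assume \eqref{notie}. Put $e_n^i=(M-M^{(i)})/r$, and
\[
R^{(1)}=R,\qquad R^{(2)}=\beta,\qquad R^{(3)}=R-\beta .
\]

\begin{lemme}\label{lem-path}
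Almost surely, on $\Omega_0$, we have $e_n^2\to\beta\Sigma$ and $e_n^3-e_n^1\to-\beta\Sigma$. Almost surely, outside $\Omega_0$, we have $e_n^i\to0$ for $i=1,2,3$.
\end{lemme}

\begin{proof}
On $\Omega_0$, the times which nearly achieve these maxima tend to $\theta$, and $\sigma$ is continuous at $\theta$. This proves the first claim.

Outside $\Omega_0$, Lemma~\ref{lem-max} shows that we are in case (B2) and that the last maximizer $t$ is not active. Suppose that $X_t=M$ and $\sigma_t=0$. The case of left limits is symmetric. Then $e_n^2=0$, and $e^1_n=0$ if $t=T$.

If $t<T$, then, for large $n$, there is no jump in $(t,t+h]$, and $\sigma\le\Lambda_Th^H$ on this interval. The process $\int\sigma\,dW$ is a Brownian motion run with the clock $\int\sigma^2$, and Brownian paths are H\"older of every order less than $1/2$. So $X$ varies by $o(r)$ between $t$ and the next grid time, and $e_n^1\to0$.

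Under \eqref{notie}, $\sigma$ tends to $0$ along any sequence of times at which $X$ tends to $M$. Hence $e_n^3-e_n^1\to0$.
\end{proof}

Part 3 of Theorem~\ref{thm-limit} follows from part 2, this lemma and Proposition~\ref{prop-tail}. More generally, $e_n^i$ converges stably to $\Sigma R^{(i)}$.

Put $v_n=(M-x)/r$ and $I(v,e)=\one_{\{v<e\}}-\one_{\{v<0\}}$, so that
\[
\one_{\{M^{(i)}<x\}}-\one_{\{M<x\}}=I(v_n,e_n^i).
\]
For $K>0$ and $s\ge0$, let
\[
w_K^i(s)=\E\int_{-K}^KI(v,sR^{(i)})\,dv=\E\big[(-K)\vee(sR^{(i)}\wedge K)\big].
\]

\begin{prop}\label{prop-crit}
Let $x>0$ satisfy \eqref{g1} and \eqref{g2}, and suppose that $D[\Phi\Sigma](x)$ and $D[\Sigma^2](x)$ exist. Suppose also that, for all integers $K\geq 1$,
\begin{equation}\label{trunc}
r^{-1}\E\big[\Phi I(v_n,e_n^i);\ |v_n|\le K\big]\to D[\Phi w_K^i(\Sigma)](x).
\end{equation}
Then
\[
\E[\Phi;M^{(i)}<x]=\E[\Phi;M<x]+r\,\E R^{(i)}\,D[\Phi\Sigma](x)+o(r).
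\]
\end{prop}

\begin{proof}
If $I(v_n,e_n^i)\ne0$ and $|v_n|>K$, then either $M^n<x$ and $M>x+Kr$, or $Kr<|M-x|\le r\Lambda_T$. By \eqref{tail} and \eqref{g2}, the contribution of $\{|v_n|>K\}$ vanishes when $n\to\infty$ and then $K\to\infty$. Moreover, $|w_K^i(s)-s\,\E R^{(i)}|\le Cs^2/K$. So the right-hand side of \eqref{trunc} tends to $\E R^{(i)}D[\Phi\Sigma](x)$.
\end{proof}

Since $\E R^{(1)}=\E R^{(2)}=\beta$ and $\E R^{(3)}=0$, the conclusions for $i=1,2,3$ give \eqref{cor1}, \eqref{cor2} and \eqref{cor3}.

\begin{proof}[Proof of Theorem~\ref{thm-ae}]
By Propositions~\ref{prop-tail} and~\ref{prop-crit}, we only have to check \eqref{trunc} for almost every $x$. We may assume $\Phi\ge0$. Disintegration with respect to $M$ gives finite measures $\pi_x$ on $(0,\infty)$ such that, for each bounded Borel $\phi$,
\[
\int\phi\,d\pi_x=D[\Phi\phi(\Sigma)\one_{\Omega_0}](x)\qquad\text{for almost every }x.
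\]
Apply \eqref{llt} to the weights $\Phi\phi(\Sigma)\one_{\Omega_0}$, with $\phi$ in a countable convergence determining family. Consider the image, under $(v_n,e_n^1/\Sigma,\Sigma)$, of the measure $r^{-1}\Phi\one_{\Omega_0\cap\{|v_n|\le K\}}\P$. For almost every $x$, it converges weakly to the product of Lebesgue measure on $[-K,K]$, the law of $R$, and $\pi_x$.

By Lemmas~\ref{lem-path} and~\ref{lem-diff}, the differences $e_n^2-\beta\Sigma$ and $e_n^3-(e_n^1-\beta\Sigma)$ tend to $0$ in measure for these measures. The discontinuities of $I$ are a null set for the limit. So the contribution of $\Omega_0$ to the left-hand side of \eqref{trunc} converges to the right-hand side.

Finally, $I(v_n,e_n^i)\ne0$ implies $|v_n|\le|e_n^i|$, and $e_n^i\to0$ almost surely outside $\Omega_0$. By Lemma~\ref{lem-diff}, the complement of $\Omega_0$ contributes $o(1)$.
\end{proof}

\section{Conditioning with respect to the volatility}\label{sec-sv}

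We now assume (A), (B) and (C), and fix $x>0$. As in the mixing formula of Romano and Touzi \cite{RT}, we use the fact that $X$ is Gaussian given $\V$. For $0<t<T$, write
\[
\xi_t=c_0\int_0^t\sigma\,dB,\qquad X_u=\hat X^t_u+\xi_t\,\frac{A_{u\wedge t}}{A_t},\qquad \V_t=\V\vee\sigma(\hat X^t).
\]
Given $\V_t$, the variable $\xi_t$ is centered normal with variance $A_t$. Changing its value translates the path on $[t,T]$.

A superscript $[t]$ indicates a quantity defined with the time interval $[t,T]$ and the grid times it contains. Thus $M^{[t]}-\xi_t$, $e_n^{i,[t]}$ and $\Sigma^{[t]}$ are $\V_t$-measurable. The proofs of Lemmas~\ref{lem-max} and~\ref{lem-path} and of the stable convergence do not use that the left endpoint is a grid time. They therefore apply on $[t,T]$.

Let us check \eqref{notie}, on $[0,T]$ and likewise on $[t,T]$. By Lemma~\ref{lem-max}, $A$ is strictly increasing near an active maximizer. If there is another maximizer, then $\sup_{[0,q]}X=\sup_{[q',T]}X$ for some rationals $q<q'$ with $A_q<A_{q'}$. Given $\V$, the difference of these suprema is the sum of the nondegenerate normal variable $\xi_{q'}-\xi_q$ and of an independent variable. So this event has probability zero.

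\begin{lemme}\label{lem-anti}
Let $\Xi\ge0$ be $\V$-measurable. For $0<a\le x/4$ and $t=T2^{-j}$, $j\ge0$,
\begin{equation}\label{anti}
\E\big[\Xi;\ |M-x|\le a,\ \tau_{x/2}\le t\big]\le C_x\,a\,t^{1/4}\|\Xi\|_8 .
\end{equation}
Moreover, $x$ satisfies \eqref{g1} and \eqref{g2}.
\end{lemme}

\begin{proof}
Suppose that $|M-x|\le a$ and $t<\tau_{x/2}\le2t$, where $t\le T/2$. Then $M=M^{[t]}$, so $\xi_t$ lies in a $\V_t$-measurable interval of length $2a$. Also, either $\sup_{[0,2t]}\hat X^t\ge x/4$ or $\xi_t\ge x/4$. The expectation of $\Xi$ on this event is therefore at most
\[
2a\,\E\Big[\Xi A_t^{-1/2}\Big(\one_{\{\sup_{[0,2t]}\hat X^t\ge x/4\}}+e^{-x^2/(32A_t)}\Big)\Big].
\]
By Chebyshev's inequality, the term in parentheses has $L^{4/3}$ norm at most $C_xt^{3/4}$. By (C), $\|A_t^{-1/2}\|_8\le Ct^{-1/2}$. H\"older's inequality and a sum over dyadic $t$ give \eqref{anti}.

With $t=T$, we obtain $\E[\Xi;|M-x|\le a]\le C_xa\|\Xi\|_8$. This remains true for $a>x/4$, with a larger constant. In \eqref{dy}, we then have $\mu_j^*(x)\le C_x\P(\Lambda_T^p>2^j)^{1/8}$, and \eqref{g2} follows.

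If $T-\delta<\tau_y\le T$, with $\delta$ small, then $\xi_{T/2}$ lies in a $\V_{T/2}$-measurable interval of length at most $\Theta_\delta$. By Lemma~\ref{lem-end},
\[
\P(T-\delta<\tau_y\le T)\le\E\big[A_{T/2}^{-1/2}\Theta_\delta\big]\le C\delta^{1/2+c},
\]
uniformly in $y$. Hence $G$ is bounded, which gives \eqref{g1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sv}]
We verify the remaining assumptions of Proposition~\ref{prop-crit}. We shall prove \eqref{trunc} for every real $K>0$.

Fix $t=T2^{-j}$, $j\geq1$. Let $\chi$ be a continuous function of $\sup_{[0,t]}X$ with values in $[0,1]$. We take it equal to $1$ when this supremum is at most $x/2$, and to $0$ when it is at least $3x/4$. The variable $Y=M^{[t]}-X_T$ is $\V_t$-measurable. For $z\in\R$, define
\[
\Psi_t(z)=g(z-Y)\,\chi\,\frac{e^{-\xi_t^2/(2A_t)}}{\sqrt{2\pi A_t}},
\]
where $\xi_t$ is given the value for which $M^{[t]}=z$, both in $\chi$ and in the exponential. This variable is $\V_t$-measurable and is bounded by $\|g\|_\infty A_t^{-1/2}$.

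The law of $Y$ on $\{\Sigma^{[t]}>0\}$ is absolutely continuous. Indeed, on this event there is a rational $q$ with $A_q<A_T$ and $Y=\sup_{[t,q]}X-X_T$. Given $\V$ and the path up to time $q$, the last variable is normal with variance $A_T-A_q$. Since translations are continuous in $L^1$, it follows that
\begin{equation}\label{cont}
\Psi_t(z)\to\Psi_t(x)\quad\text{in probability on }\{\Sigma^{[t]}>0\},\text{ as }z\to x .
\end{equation}

Let $w$ be continuous, with $|w(s)|\le C(s+s^2)$. When $\chi>0$ and $M>3x/4$, we have $M=M^{[t]}$ and $\Sigma=\Sigma^{[t]}$. Integrating with respect to $\xi_t$, we get, as $a\to0$ from either side,
\begin{align}
\frac1a\,\E\big[\Phi\chi w(\Sigma)(\one_{\{M\le x+a\}}-\one_{\{M\le x\}})\big]
&=\frac1a\int_x^{x+a}\E\big[w(\Sigma^{[t]})\Psi_t(z)\big]dz\notag\\
&\to\E\big[w(\Sigma^{[t]})\Psi_t(x)\big].\label{l1}
\end{align}

The event $\{r\Lambda_T>x/8\}$ has probability $o(r)$. Outside it, when $\chi>0$, the times before $t$ play no role in the event $\{M^{(i)}<x\}$. Therefore
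\begin{align}
r^{-1}\E\big[\Phi\chi I(v_n,e_n^i);|v_n|\le K\big]
&=\E\int_{-K}^KI(v,e_n^{i,[t]})\Psi_t(x+vr)\,dv+o(1)\notag\\
&\to\E\big[w_K^i(\Sigma^{[t]})\Psi_t(x)\big].\label{l2}
\end{align}
On $\{\Sigma^{[t]}>0\}$, we have used \eqref{cont} and the stable convergence of $e_n^{i,[t]}$. On the complement, we have used $e_n^{i,[t]}\to0$.

By \eqref{anti}, replacing $\chi$ by $1$ changes the left-hand sides of \eqref{l1} and \eqref{l2} by $O(t^{1/4})$, uniformly for small $a$ and large $n$. Letting $t\to0$, we find that $D[\Phi w(\Sigma)](x)$ exists and that \eqref{trunc} holds. The choices $w(s)=s$, and $w(s)=s^2$ with $g=1$, give the existence of the two other derivatives.
\end{proof}

\section{An exceptional barrier}\label{sec-ex}

The example is a model whose volatility remembers by how much the barrier was exceeded.

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
Let $T=2$. Choose even integers $n_j$ such that $r_j=\sqrt{2/n_j}$ satisfies $r_{j+1}\le r_j/(j+1)^2$, and put
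\[
\mathcal N=\bigcup_{j\ge2}\big(x+r_j/j,\ x+\beta r_j\big).
\]
Let $\bar W$ and $\bar W^n$ be the continuous and discrete maxima of $W$ on $[0,1]$. Define $X=\int\sigma\,dW$, where $\sigma=1$ on $[0,1)$. On $[1,2]$, take $\sigma=1$ if $\bar W\in\mathcal N$, and $\sigma=2$ otherwise. Assumptions (A) and (B1) are satisfied.

Let $X^\circ$ be the process obtained by always taking $\sigma=2$ on $[1,2]$. Denote by $d_n$ and $d_n^\circ$ the differences $\P(M^{(1)}<x)-\P(M^{(2)}<x)$ for $X$ and for $X^\circ$. Theorem~\ref{thm-sv} gives $d_n^\circ=o(r)$.

The two models differ only when $\bar W\in\mathcal N$. With volatility $s$ on $[1,2]$, the conditional probability of survival on this interval, given $\F_1$, is $q_s(x-W_1)+o(1)$, where $q_s(z)=\P(s\bar W<z)$. This holds uniformly, and for both monitoring rules. The events $\{\bar W^n<x<\bar W\}$ and $\{x<\bar W<x+\beta r\}$ have probability $O(r)$. Hence, with $g(z)=(q_1-q_2)(x-z)$ and $n$ even,
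\[
d_n-d_n^\circ=\E\Big[g(W_1)\big(\one_{\{\bar W^n<x\}}-\one_{\{\bar W<x+\beta r\}}\big);\ \bar W\in\mathcal N\Big]+o(r).
\]

Take $n=n_j$. Inside $(x+r_j/j,\,x+jr_j)$, the set $\mathcal N$ coincides with $(x+r_j/j,\,x+\beta r_j)$. The values $\bar W\le x+r_j/j$ contribute $o(r_j)$ because $\bar W$ has a bounded density. The values $\bar W\ge x+jr_j$ contribute $o(r_j)$ by \eqref{tail}. So we may replace $\mathcal N$ by $(x,x+\beta r_j)$.

Now apply \eqref{trunc} to $W$ on $[0,1]$, with $K=\beta$ and $i=1,2$. We obtain
\[
\lim_{j\to\infty}\frac{d_{n_j}}{r_j}=\big(\E[R\wedge\beta]-\beta\big)\,\frac{d}{dy}\,\E\big[g(W_1);\bar W\le y\big]\Big|_{y=x}.
\]
The first factor is negative, since $R$ has mean $\beta$ and is not constant. The second is positive, since $g>0$ on $(-\infty,x)$ and the joint density of $(W_1,\bar W)$ is positive on $(-\infty,x)\times\{x\}$. Thus $d_n$ is not $o(r)$.
\end{proof}

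\end{document}
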